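\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\bd{\partial}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[A short proof of the equivalence of supersolutions]{A short proof of the equivalence of supersolutions to the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K65, Secondary 35B51, 35D30, 31C45}
\keywords{Porous medium equation, weak supersolutions, very weak supersolutions, comparison principle}

\begin{document}

\begin{abstract}
Lehtel\"a and Lukkari showed that, among continuous functions, the weak supersolutions, the very weak supersolutions and the $m$-superporous functions of the porous medium equation form one class. We derive this from two short arguments. Mollification and duality give the comparison principle directly in an arbitrary cylinder, and restarting the equation on thin time slices takes the place of the obstacle problem. The same proof covers locally bounded lower semicontinuous functions, a case which Lehtel\"a and Lukkari left open.
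\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof that three definitions of a nonnegative supersolution to the porous medium equation
\begin{equation}\label{eq:PME}
u_t-\Delta u^m=0\quad\text{in }\Omega_T=\Omega\times(0,T),\qquad m>1,
\end{equation}
agree. Background on the equation can be found in \cite{DK} and \cite{V}.

Two of the definitions interpret the inequality $u_t-\Delta u^m\ge0$. A \emph{very weak supersolution} satisfies it in the sense of distributions, and for a \emph{weak supersolution} the gradient of $u^m$ is moreover locally square integrable (Definition \ref{def:super}). The third comes from potential theory: an \emph{$m$-superporous function} lies above a continuous solution in a cylinder as soon as it does so on the parabolic boundary (Definition \ref{def:porous}). The result in question is due to Lehtel\"a and Lukkari \cite[Theorem 1.1]{LL}.

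\begin{theorem}\label{thm:main}
Let $u\colon\Omega_T\to[0,\infty)$ be continuous. Then each of the following conditions implies the other two:
\begin{enumerate}
\item $u$ is a weak supersolution,
\item $u$ is a very weak supersolution,
\item $u$ is $m$-superporous.
\end{enumerate}
\end{theorem}

It is asked in \cite{LL} whether continuity can be relaxed to local boundedness and lower semicontinuity. Our proof gives this with no further work. Condition (3) is sensitive to the value of $u$ at a single point, while (1) and (2) are not, so (3) has to be stated for the representative
\[
u_*(\xi)=\lim_{r\to0}\ \essinf_{|\eta-\xi|<r}u(\eta),\qquad \xi\in\Omega_T.
\]

\begin{theorem}\label{thm:lsc}
Theorem \ref{thm:main} holds for locally bounded lower semicontinuous $u\colon\Omega_T\to[0,\infty)$, with $u_*$ in place of $u$ in \textup{(3)}.
\end{theorem}

The implication (1)$\Rightarrow$(2) is an integration by parts. In \cite{LL}, the implication (2)$\Rightarrow$(3) is first proved for cylinders over balls. It is then carried to general cylinders by a Schwarz alternating method, which draws on Perron solutions, an obstacle problem, H\"older estimates and a perturbation estimate from \cite{KLL}. The later treatments of (1)$\Rightarrow$(3) in \cite[Section 3]{BBGS} and, for $m<1$, in \cite[Section 3]{MS} also begin with smooth cylinders, and reach general ones by solving perturbed nonlinear boundary value problems. The obstruction throughout is that a solution plus a constant is not a solution.

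We use the classical duality method (see \cite{ACP} and \cite[Theorem 6.5]{V}) once, in the given cylinder. If $h$ is the solution to be compared with $u$, we subtract a constant $\delta$ from $h^m-u^m$ under the Laplacian, where it is invisible. The same $\delta$ regularizes the dual equation. The total error is then $O(\sqrt\delta)$, with a constant that does not depend on the smooth subdomain in which the dual equation is solved. The closest argument we know is that of Avelin and Lukkari \cite[Section 3]{AvL}, who also allow an error term in the duality proof. They divide the solution by $1+\eps$, and need square integrable gradients.

The implication (3)$\Rightarrow$(1) is a theorem of Kinnunen and Lindqvist \cite{KL}. Its proofs in \cite{KL,LL,BLS} approximate $u$ by solutions of obstacle problems, and so depend on the existence and continuity of these solutions and on their behaviour off the contact set. Instead, we cut time into short intervals and, on each of them, solve \eqref{eq:PME} in a ball, with zero lateral values and initial values just below $u$. The solutions stay below $u$. Hence they can essentially only jump upwards at each restart, and their energy estimates telescope. The construction is a relative of the Poisson modification, and of Rao's proof of the Doob--Meyer decomposition by discretizing time \cite{R}. We have not seen it used for the present purpose.

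Apart from basic real analysis, we quote two classical facts: the solvability of the linear parabolic Dirichlet problem with smooth data, together with its maximum principle, and the existence of a continuous solution to \eqref{eq:PME} in a ball with zero lateral values (Theorem \ref{thm:exist}). No result on supersolutions, and no comparison principle for \eqref{eq:PME}, is assumed.

\section{Weak solutions}

Let $\Omega\subset\rn$ be a bounded domain. A \emph{cylinder} is a set $Q=U\times(t_1,t_2)$, where $U$ is any bounded open subset of $\rn$, and its parabolic boundary is
\[
\bd_pQ=(\overline U\times\{t_1\})\cup(\bd U\times[t_1,t_2]).
\]
The letter $B$ stands for an open ball in $\rn$, and we write $h(t)$ for $h(\cdot,t)$. As in \cite{LL}, all solutions and supersolutions are nonnegative.

\begin{definition}
A function $h$ is a \emph{weak solution} in $Q=U\times(t_1,t_2)$ if $h^m\in L^2_{\loc}(t_1,t_2;H^1_{\loc}(U))$ and
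\[
\int_Q(-h\ph_t+\nabla h^m\cdot\nabla\ph)\,dx\,dt=0\qquad\text{for all }\ph\in C_0^\infty(Q).
\]
\end{definition}

The following existence theorem goes back to \cite{AP,GP}; see also \cite[Chapters 5 and 7]{V} and, for a more general statement, \cite[Theorem 2.4]{BBGS}.

\begin{theorem}\label{thm:exist}
Let $Q=B\times(t_1,t_2)$ and $0\le f\in C_0^\infty(B)$. There is a weak solution $h\in C(\overline Q)$ in $Q$ such that $h(t_1)=f$ and $h=0$ on $\bd B\times[t_1,t_2]$.
\end{theorem}

Let $h\in C(\overline Q)$ be a weak solution in $Q=B\times(t_1,t_2)$, and let $\ph\in C^\infty(\overline Q)$ vanish near the lateral boundary. Cutting $\ph$ off in time and using the continuity of $h$, we obtain
\begin{equation}\label{eq:slice}
\Big[\int_B h\ph\,dx\Big]_{s_1}^{s_2}
=\int_{s_1}^{s_2}\!\int_B(h\ph_t+h^m\Delta\ph)\,dx\,dt,
\qquad t_1\le s_1\le s_2\le t_2.
\end{equation}

We also need the usual energy estimate, with the terms at the initial and final times retained. The test function is the one in \cite[Lemma 2.15]{KL}, and the time derivative is handled by the convexity argument of Alt and Luckhaus \cite{AL}.

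\begin{lemma}\label{lem:energy}
Let $h\in C(\overline Q)$ be a weak solution in $Q=B\times(t_1,t_2)$ with $h\le M$, and put $G(s)=\int_0^s(M^m-r^m)\,dr$. If $0\le\zeta\in C_0^\infty(B)$, then
\[
\int_Q\zeta|\nabla h^m|^2\,dx\,dt
\le\Big[\int_B\zeta G(h)\,dx\Big]_{t_1}^{t_2}
+(t_2-t_1)M^{2m}\|\Delta\zeta\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $t_1<t-\sigma<t<t_2$. By \eqref{eq:slice},
\[
\int_B\big(h(t)-h(t-\sigma)\big)\psi\,dx
=-\int_{t-\sigma}^t\int_B\nabla h^m\cdot\nabla\psi\,dx\,ds
\]
for $\psi\in C_0^\infty(B)$, and by density for all compactly supported $\psi\in H^1(B)$. For almost every $t$ we may take $\psi=\zeta G'(h(t))=\zeta(M^m-h^m(t))$. Concavity gives $G(p)-G(q)\ge G'(p)(p-q)$, and hence
\[
\frac1\sigma\Big[\int_B\zeta G(h)\,dx\Big]_{t-\sigma}^{t}
\ge-\int_B\Big(\frac1\sigma\int_{t-\sigma}^t\nabla h^m\,ds\Big)\cdot\nabla\big(\zeta G'(h(t))\big)\,dx.
\]
Integrate over $t\in(s_1,s_2)\Subset(t_1,t_2)$ and let $\sigma\to0$. Since $h$ is continuous and the time averages converge to $\nabla h^m$ in $L^2_{\loc}(Q)$,
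\begin{equation}\label{eq:chain}
\Big[\int_B\zeta G(h)\,dx\Big]_{s_1}^{s_2}
\ge-\int_{s_1}^{s_2}\!\int_B\nabla h^m\cdot\nabla\big(\zeta G'(h)\big)\,dx\,dt.
\end{equation}
After an integration by parts, the right-hand side becomes
\[
\int_{s_1}^{s_2}\!\int_B\Big(\zeta|\nabla h^m|^2-\tfrac12(M^m-h^m)^2\Delta\zeta\Big)\,dx\,dt.
\]
It remains to let $s_1\to t_1$ and $s_2\to t_2$.
\end{proof}

\section{Supersolutions}

\begin{definition}\label{def:super}
A function $u\ge0$ is a \emph{very weak supersolution} in $\Omega_T$ if $u,u^m\in L^1_{\loc}(\Omega_T)$ and
\[
\int_{\Omega_T}(u\ph_t+u^m\Delta\ph)\,dx\,dt\le0
\qquad\text{whenever }0\le\ph\in C_0^\infty(\Omega_T).
\]
It is a \emph{weak supersolution} if $u^m\in L^2_{\loc}(0,T;H^1_{\loc}(\Omega))$ and, for the same $\ph$,
\[
\int_{\Omega_T}(-u\ph_t+\nabla u^m\cdot\nabla\ph)\,dx\,dt\ge0.
\]
\end{definition}

Thus a weak supersolution is precisely a very weak supersolution with $u^m\in L^2_{\loc}(0,T;H^1_{\loc}(\Omega))$. The wording of \cite[Definition 4.1]{LL} also places $u$ itself in this space; we deal with that variant in Remark \ref{rem:literal}.

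Our first main step is a comparison principle which requires no regularity of the cylinder.

\begin{lemma}\label{lem:comparison}
Let $u$ be a locally bounded, lower semicontinuous very weak supersolution in $\Omega_T$. Let $Q=U\times(t_1,t_2)\Subset\Omega_T$, and let $h\in C(\overline Q)$ be a weak solution in $Q$ with $h\le u$ on $\bd_pQ$. Then $h\le u$ almost everywhere in $Q$.
\end{lemma}

\begin{proof}
The functions $z=h-u$ and $w=h^m-u^m$ are bounded and upper semicontinuous on $\overline Q$, and $z_t\le\Delta w$ in $Q$ in the sense of distributions. Moreover $w=az$, where $a=w/z$ on $\{z\ne0\}$ and $a=0$ elsewhere. The function $a$ is nonnegative and bounded. Fix $0\le\theta\in C_0^\infty(Q)$ and $0<\delta<1$. It suffices to prove that
\begin{equation}\label{eq:goal}
\int_Qz\theta\,dx\,dt\le C\sqrt\delta.
\end{equation}
Here and below, $C$ depends only on $\theta$, $|U|$, $T$ and $\sup|z|$.

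The set $K=\{z\ge\delta\}\cup\{w\ge\delta\}\cup\supp\theta$ is a compact subset of $\overline Q$ which does not meet $\bd_pQ$. Choose a smooth open set $V\Subset U$ and times $t_1<s_1<s_2<t_2$ such that
\[
K\subset V\times(s_1,t_2]\qquad\text{and}\qquad\supp\theta\subset Q':=V\times(s_1,s_2).
\]
Let $z_\eps$, $w_\eps$, $a_\eps$ be the standard mollifications in space and time. Since $Q'\Subset Q$ and $\bd_pQ'$ has positive distance from $K$, for small $\eps$ we have
\begin{equation}\label{eq:moll}
\bd_tz_\eps\le\Delta(w_\eps-\delta)\ \text{ in }Q',
\qquad z_\eps\le\delta\ \text{ and }\ w_\eps\le\delta\ \text{ on }\bd_pQ'.
\end{equation}

Consider the backward linear problem
\begin{equation}\label{eq:dual}
\begin{cases}
\ph_t+(a_\eps+\delta)\Delta\ph=-\theta&\text{in }Q',\\
\ph=0&\text{on }(\bd V\times[s_1,s_2])\cup(V\times\{s_2\}).
\end{cases}
\end{equation}
The domain is smooth, the coefficient is smooth and positive on $\overline{Q'}$, and $\theta\in C_0^\infty(Q')$. Hence there is a solution $\ph\in C^\infty(\overline{Q'})$; see \cite[Chapter IV, Theorem 5.2]{LSU}. The maximum principle gives $0\le\ph\le T\sup\theta$. In particular, the outer normal derivative $\bd_\nu\ph$ is nonpositive on the lateral boundary. Multiplying the equation by $\Delta\ph$ and integrating by parts, we find
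\[
\frac12\int_V|\nabla\ph(s_1)|^2\,dx+\int_{Q'}(a_\eps+\delta)|\Delta\ph|^2\,dx\,dt
=-\int_{Q'}\ph\Delta\theta\,dx\,dt\le C,
\]
so that $\|\Delta\ph\|_{L^2(Q')}\le C/\sqrt\delta$.

Now multiply the differential inequality in \eqref{eq:moll} by $\ph$. By Green's formula,
\begin{multline*}
-\int_{Q'}\big(z_\eps\ph_t+(w_\eps-\delta)\Delta\ph\big)\,dx\,dt\\
\le\int_Vz_\eps(s_1)\ph(s_1)\,dx-\int_{s_1}^{s_2}\!\int_{\bd V}(w_\eps-\delta)\,\bd_\nu\ph\,dS\,dt\le C\delta,
\end{multline*}
because both factors in the lateral integral are nonpositive. Substituting $\ph_t$ from \eqref{eq:dual} yields
\begin{align*}
\int_{Q'}z_\eps\theta\,dx\,dt
&\le C\delta+\int_{Q'}\big(w_\eps-a_\eps z_\eps-\delta(1+z_\eps)\big)\Delta\ph\,dx\,dt\\
&\le C\delta+\frac C{\sqrt\delta}\Big(\|w_\eps-a_\eps z_\eps\|_{L^2(Q')}+\delta\Big).
\end{align*}
As $\eps\to0$ with $\delta$ fixed, $w_\eps-a_\eps z_\eps\to w-az=0$ boundedly and almost everywhere. This proves \eqref{eq:goal}.
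\end{proof}

\section{$m$-superporous functions}

\begin{definition}\label{def:porous}
A lower semicontinuous function $u\colon\Omega_T\to[0,\infty]$, finite on a dense set, is \emph{$m$-superporous} if the following holds for every cylinder $Q\Subset\Omega_T$: each weak solution $h\in C(\overline Q)$ in $Q$ with $h\le u$ on $\bd_pQ$ satisfies $h\le u$ in $Q$.
\end{definition}

The second main step recovers both the differential inequality and the gradient from this property.

\begin{lemma}\label{lem:slicing}
A locally bounded $m$-superporous function $u$ is a weak supersolution.
\end{lemma}

\begin{proof}
By a partition of unity, it is enough to argue in a cylinder $Q=B\times(t_1,t_2)\Subset\Omega_T$. Put $M=\sup_{\overline Q}u$ and fix $t_3\in(t_2,T)$. Given an integer $N\ge2$, let $\tau_j=t_1+j(t_2-t_1)/N$. Since $u(\tau_j)$ is nonnegative, bounded and lower semicontinuous in $B$, for $0\le j<N$ there is $f_j\in C_0^\infty(B)$ with
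\[
0\le f_j\le u(\tau_j),\qquad\int_B\big(u(\tau_j)-f_j\big)\,dx\le N^{-2}.
\]
Let $h_j$ be the solution in $B\times(\tau_j,t_3)$ with initial values $f_j$ given by Theorem \ref{thm:exist}. As $u$ is $m$-superporous, $h_j\le u$ in $B\times[\tau_j,t_3)$. Define
\[
v_N=h_j\quad\text{in }B\times[\tau_j,\tau_{j+1}),\qquad 0\le j<N.
\]
Then $0\le v_N\le u\le M$. Since $h_{j-1}(\tau_j)\le u(\tau_j)$, the downward jumps of $v_N$ are small:
\begin{equation}\label{eq:jumps}
\sum_{j=1}^{N-1}\int_B\big(h_{j-1}(\tau_j)-f_j\big)_+\,dx\le\frac1N.
\end{equation}
Below, $0\le\zeta\in C_0^\infty(B)$ is arbitrary and $C$ is independent of $N$.

\smallskip
\emph{Convergence.} For $t\in[\tau_j,\tau_{j+1})$ write $[t]_N=\tau_j$. Identity \eqref{eq:slice} with $\ph=\zeta$ gives
\[
\int_B\zeta v_N(t)\,dx
\ge\int_B\zeta f_j\,dx-(t-\tau_j)M^m\|\Delta\zeta\|_{L^1}
\ge\int_B\zeta u([t]_N)\,dx-\frac CN.
\]
We integrate in $t$. Since $[t]_N\to t$, lower semicontinuity and Fatou's lemma show that
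\[
\liminf_{N\to\infty}\int_Q\zeta v_N\,dx\,dt\ge\int_Q\zeta u\,dx\,dt.
\]
As $0\le v_N\le u\le M$, it follows that $v_N\to u$ and $v_N^m\to u^m$ in $L^1_{\loc}(Q)$.

\smallskip
\emph{The inequality.} Let $0\le\ph\in C_0^\infty(Q)$. Summing \eqref{eq:slice} over the slices and using \eqref{eq:jumps}, we get
\[
\int_Q(v_N\ph_t+v_N^m\Delta\ph)\,dx\,dt
=\sum_{j=1}^{N-1}\int_B\big(h_{j-1}(\tau_j)-f_j\big)\ph(\tau_j)\,dx
\le\frac{\sup\ph}N.
\]
Letting $N\to\infty$, we see that $u$ is a very weak supersolution in $Q$.

\smallskip
\emph{The gradient.} The function $G$ of Lemma \ref{lem:energy} satisfies $0\le G\le M^{m+1}$ and $0\le G'\le M^m$ on $[0,M]$. Summing that lemma over the slices and using \eqref{eq:jumps} again, we get
\begin{equation}\label{eq:sum}
\begin{split}
\int_Q\zeta|\nabla v_N^m|^2\,dx\,dt
&\le C+\sum_{j=1}^{N-1}\int_B\zeta\big(G(h_{j-1}(\tau_j))-G(f_j)\big)\,dx\\
&\le C+\frac{M^m\sup\zeta}N.
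\end{split}
\end{equation}
Thus the spatial gradients $\nabla v_N^m$ are bounded in $L^2_{\loc}(Q)$. By weak compactness, $u^m\in L^2_{\loc}(t_1,t_2;H^1_{\loc}(B))$, and so $u$ is a weak supersolution in $Q$.
\end{proof}

The two theorems now follow at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
An integration by parts gives (1)$\Rightarrow$(2). Lemma \ref{lem:comparison} gives (2)$\Rightarrow$(3), since an inequality between continuous functions holds everywhere if it holds almost everywhere. Lemma \ref{lem:slicing} gives (3)$\Rightarrow$(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
The function $u_*$ is locally bounded and lower semicontinuous. We have $u\le u_*$ by the lower semicontinuity of $u$, and $u_*\le u$ at the Lebesgue points of $u$. Hence $u_*=u$ almost everywhere, and conditions (1) and (2) are the same for $u$ as for $u_*$. If $h$ is continuous and $h\le u$ almost everywhere in a cylinder, then $h=h_*\le u_*$ everywhere in it. The preceding proof therefore applies to $u_*$.
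\end{proof}

\begin{remark}\label{rem:literal}
Definition \ref{def:super} is the standard one \cite{AvL,BBGS}, and it is the one verified in the proof in \cite{LL}. Read literally, \cite[Definition 4.1]{LL} also asks that $\nabla u\in L^2_{\loc}(\Omega_T)$. For $m\ge3$ this cannot be intended. Indeed, the travelling wave
\[
u(x,t)=\Big(\frac{m-1}m\,(t-x_1+c)_+\Big)^{1/(m-1)}
\]
is a continuous weak solution whose gradient is then not square integrable near the front.

For $1<m<3$ the extra condition follows from our argument, so the theorems hold under either reading. Let $0<\kappa<1$, and replace $G$ by the concave increasing function
\[
G_\kappa(s)=\int_0^s(r^m+\kappa)^{-1/3}\,dr.
\]
Since $G_\kappa'(h)$ is a Lipschitz function of $h^m$, the proof of \eqref{eq:chain} is unchanged. Its right-hand side now equals
\[
\int_{s_1}^{s_2}\!\int_B\Big(\tfrac13\zeta\,(h^m+\kappa)^{-4/3}|\nabla h^m|^2+\tfrac32(h^m+\kappa)^{2/3}\Delta\zeta\Big)\,dx\,dt.
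\]
Because $m<3$, the functions $G_\kappa$ are bounded on $[0,M]$ uniformly in $\kappa$, and $2/m-2>-4/3$. Summing over the slices as in \eqref{eq:sum} gives
\begin{align*}
\int_Q\zeta\big|\nabla(v_N^m+\kappa)^{1/m}\big|^2\,dx\,dt
&\le C\int_Q\zeta\,(v_N^m+\kappa)^{-4/3}|\nabla v_N^m|^2\,dx\,dt\\
&\le C+C\kappa^{-1/3}/N,
\end{align*}
with $C$ independent of $N$ and $\kappa$. Letting first $N\to\infty$ and then $\kappa\to0$, we conclude that $\nabla u\in L^2_{\loc}(Q)$.
\end{remark}

\end{document}
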